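\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\def\CC{{\mathbb C}}
\def\om{\omega}
\def\ep{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{Regularity of Monge-Amp\`ere Potentials\\ at Arbitrary Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of complex Monge-Amp\`ere equations with $L^p$ density have a modulus of continuity better than every power of the logarithm at any isolated singular point of a compact normal K\"ahler space. There is no restriction on the dimension or on the type of the singularity. The estimate holds more generally for every semi-positive and big form which vanishes on its null locus. As an application we identify the completions of the corresponding K\"ahler metrics. The proof combines stability of the equation with the curve selection lemma.
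\end{abstract}

\section{Introduction and the Main Theorem}

Let $(X,\kappa)$ be a connected compact K\"ahler manifold of dimension $n\geq2$, with volume form $dV$ and distance $d$, scaled so that $d\leq\frac12$. Let $\om$ be a smooth closed semi-positive $(1,1)$-form which is big, that is, $\int_X\om^n>0$. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\om_\phi=\om+dd^c\phi$. This paper concerns the equation
\begin{equation}\label{MA}
\om_\phi^n=f\,dV,\qquad \phi\in PSH_\om(X)\cap L^\infty(X),\qquad \sup_X\phi=0,
\end{equation}
where $0\leq f\in L^p(dV)$, $p>1$, and $\int_Xf\,dV=\int_X\om^n$.

The equation degenerates along the {\it null locus} $E$, the union of all positive dimensional irreducible subvarieties $A$ with $\int_A\om^{\dim A}=0$. If $E$ is empty, the class is K\"ahler and $\phi$ is H\"older continuous \cite{K08}. We assume $E\neq\emptyset$, and take the following facts as our starting point.

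\begin{theo}\label{known}
(1) (\cite{EGZ,DPa,Zh}) Equation (\ref{MA}) has a solution, and $\|\phi\|_\infty$ is bounded in terms of $X,\kappa,\om,p$ and $\|f\|_p$.

(2) (\cite{DP,Bo,CT}) The set $E$ is a proper analytic subset. After replacing $\kappa$ by a small multiple, there is a quasi-plurisubharmonic function $\psi$, smooth off $E$, such that
$$\om+dd^c\psi\geq\kappa,\qquad C\log d(\cdot,E)-C\leq\psi\leq C^{-1}\log d(\cdot,E)+C.$$
\end{theo}

Dinew and Zhang \cite{DZ} asked whether $\phi$ is continuous across $E$, and if so, whether it is H\"older continuous. Continuity is known for pullbacks of K\"ahler forms under locally birational maps to projective space \cite{Zh,DZ}, at isolated singular points of K\"ahler spaces \cite{GGZ}, and on all compact normal K\"ahler spaces \cite{CC}. It was recently proved for surfaces \cite{DZZ} and whenever $\dim E=1$ \cite{Q}. These theorems give no rate. The H\"older estimates of \cite{DDGHKZ}, and those of \cite{CG,Ch} on Stein spaces, hold on compact sets away from the singularities. At singular points, H\"older estimates have been obtained under geometric hypotheses, for example on smoothable K\"ahler-Einstein varieties \cite{GKSS}.

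We give an estimate at the singular points themselves, with no hypothesis on the density beyond $f\in L^p$.

\begin{defi}
The form $\om$ {\rm vanishes on} an analytic set $Z\subset X$ if its pullback to every holomorphic disc in $Z$ is zero.
\end{defi}

This holds if $Z$ is a fiber of a holomorphic map by which $\om$ is pulled back. It also holds if $Z$ is a one-dimensional connected component of $E$, because $\om$ is then semi-positive with integral zero on each curve of $Z$.

\begin{theo}\label{main}
Let $Z$ be a connected component of $E$ on which $\om$ vanishes. There is a neighbourhood of $Z$ on which, for every $M>0$, the solution of (\ref{MA}) satisfies
\begin{equation}\label{mod}
|\phi(x)-\phi(y)|\leq\frac{C_M}{|\log d(x,y)|^{M}}.
\end{equation}
The constant $C_M$ depends only on $M,X,\kappa,\om,p$ and an upper bound for $\|f\|_p$. If $\om$ vanishes on all of $E$, in particular if $\dim E=1$, then (\ref{mod}) holds on $X$.
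\end{theo}

\begin{coro}\label{space}
Let $(Y,\om_Y)$ be a compact normal K\"ahler space, and let $\phi$ be a bounded $\om_Y$-psh solution of $(\om_Y+dd^c\phi)^n=f\om_Y^n$ with $f\in L^p(\om_Y^n)$, $p>1$. Near any isolated singular point of $Y$, in any local embedding,
$$|\phi(y)-\phi(y')|\leq C_M\bigl|\log|y-y'|\bigr|^{-M}\qquad\text{for every }M.$$
\end{coro}

The singularity need not be log terminal, $\mathbb Q$-Gorenstein, smoothable or quasi-homogeneous.

The size of the exponent matters in geometry. The argument of \cite{Li,GPTW}, which passes from potentials to distances, needs $M>2$.

\begin{coro}\label{metric}
Suppose that $\om$ vanishes on $E$ and that $\om_\phi$ is a smooth K\"ahler metric on $X\setminus E$, with distance $d_\phi$. Then
$$d_\phi(x,y)\leq C_M|\log d(x,y)|^{-M}\qquad\text{for every }M.$$
The completion of $(X\setminus E,d_\phi)$ is homeomorphic to the space obtained from $X$ by collapsing each connected component of $E$ to a point.
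\end{coro}

For a space with isolated singularities the completion is therefore the space itself. No curvature bound is assumed.

\begin{rema}
These results do not settle the questions of \cite{DZ} in full. We do not obtain H\"older continuity, and we do not treat the components of $E$ on which $\om$ is not zero.
\end{rema}

On a manifold one estimates $\phi$ by comparing it with its translates. A general singularity has neither translations nor dilations, so we use a substitute. If (\ref{mod}) fails, then on suitable small balls a large multiple of $\phi$ is tested by polynomials of bounded degree. Curve selection places such polynomials in an analytic family, with parameter tied to the radius of the ball. Differentiation in this parameter then does the work of a dilation.

Sections 2 and 3 adapt known arguments. The substitute for dilations is Proposition \ref{key}, and the theorem is proved in Section 5.

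Unless another dependence is indicated, constants $C,c>0$ and the meaning of ``small'' depend only on $X,\kappa,\om,p$ and a bound for $\|f\|_p$.

\section{Stability and Regularity off the Null Locus}

We use stability in the following form. The proof is Ko\l odziej's argument with an auxiliary equation \cite{K03}; compare \cite[Lemma 2.1]{DZZ}.

\begin{lemm}\label{stab}
There is $N_0$ with the following property. If $w\in PSH_\om(X)$, $\phi\leq w\leq1$, $\delta$ is small and $\Vol\{w>\phi+\delta\}\leq\delta^{N_0}$, then $w\leq\phi+C\delta$.
\end{lemm}

\begin{proof}
Put $G=\{w>\phi+\delta\}$ and $p'=(1+p)/2$, and define $N_0$ by $N_0(1/p'-1/p)=n+1$. H\"older's inequality gives $\|\delta^{-n}f1_G\|_{p'}\leq\delta\|f\|_p$. By Theorem \ref{known} we can solve
$$\om_\rho^n=(\delta^{-n}f1_G+a)\,dV,\qquad -C\leq\rho\leq0,$$
where the constant $a>0$ is fixed by the total mass.

Let $B=1+\|\phi\|_\infty$ and $w'=(1-\delta)w+\delta\rho-(B+1)\delta$. Then $w-C\delta\leq w'\leq w-\delta$, so $\{\phi<w'\}\subset G$. The comparison principle for semi-positive forms (see \cite{DZ}) gives
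$$\int_{\{\phi<w'\}}(f+a\delta^n)\,dV\leq\int_{\{\phi<w'\}}\om_{w'}^n\leq\int_{\{\phi<w'\}}f\,dV.$$
Hence $w'\leq\phi$ almost everywhere, and so everywhere.
\end{proof}

The next statement is a version of \cite[Theorem D]{DDGHKZ} which keeps track of the distance to $E$. We use the elementary regularization found in \cite[Lemma 2.1]{Q}.

\begin{prop}\label{off}
There are $\gamma_1>0$ and $\Gamma_1\geq2$ such that, for small $\delta$,
$$d(x,E)\geq\delta,\quad d(x,y)\leq\delta^{\Gamma_1}\quad\Longrightarrow\quad|\phi(x)-\phi(y)|\leq\delta^{\gamma_1}.$$
\end{prop}

\begin{proof}
Cover $X$ by finitely many coordinate balls $B_i$, with $\om=dd^ch_i$ on slightly larger balls. Choose cut-off functions $\chi_i\in C_c^\infty(B_i)$ with $0\leq\chi_i\leq1$ and $\max_i\chi_i=1$. Put
$$u_i=\phi+h_i,\qquad M_i(x,s)=\max_{|\zeta-x|\leq s}u_i(\zeta),\qquad \tau=\delta^{1/(2N_0+3)},$$
and
$$\Phi_i(x)=\inf_{0<s<\delta}\Bigl(M_i(x,s)+\tau\log\frac\delta s\Bigr)-h_i(x).$$
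By Kiselman's minimum principle \cite{Ki}, $\Phi_i$ is $\om$-psh. The coordinate changes are bi-Lipschitz and the $h_i$ are Lipschitz, so $|\Phi_i-\Phi_j|\leq C_0\tau$ on overlaps. Therefore
$$\Phi(x)=\max_{i:\,x\in B_i}\bigl(\Phi_i(x)+2C_0\tau(\chi_i(x)-1)\bigr)$$
satisfies $\om+dd^c\Phi\geq-\eta\kappa$ with $\eta=C\tau$. Normalize $\psi$ so that $\psi\leq\phi$. The function
$$w=\max\Bigl\{\phi,\frac{\Phi+\eta\psi}{1+\eta}\Bigr\}$$
is $\om$-psh, and $0\leq w-\phi\leq\max_i(M_i(\cdot,\delta)-u_i)$. In particular $w\leq1$.

Since $u_i$ is bounded and subharmonic, $M_i(x,\delta)$ exceeds the mean of $u_i$ on the ball of center $x$ and radius $\sqrt\delta$ by at most $C\sqrt\delta$. By Jensen's formula this mean differs from $u_i$ by $O(\delta)$ in $L^1$. Hence
$$\Vol\{w>\phi+\tau\}\leq C\sqrt\delta/\tau\leq\tau^{N_0}.$$
Lemma \ref{stab} gives $w\leq\phi+C\tau$, and thus $\Phi_i\leq\phi+C\tau(1+|\psi|)$.

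If $x\in B_i$ and $d(x,E)\geq\delta/2$, we obtain an $s<\delta$ with
$$\bigl(M_i(x,s)-u_i(x)\bigr)+\tau\log\frac\delta s\leq C'\tau|\log\delta|.$$
Both terms on the left are non-negative. So $s\geq\delta^{C'+1}$, and $\phi(y)\leq\phi(x)+\sqrt\tau$ whenever $d(x,y)\leq\delta^{C'+2}$. Exchanging $x$ and $y$ finishes the proof.
\end{proof}

\section{Reduction to an Isolated Singularity}

Fix $Z$ as in Theorem \ref{main}. Our aim is the estimate
\begin{equation}\label{goal}
\osc_{\{d(\cdot,Z)\leq r\}}\phi\leq C_M|\log r|^{-M}.
\end{equation}

Blow up $X$ along smooth centers over $E$. The pulled back density is still in $L^p$. The distances to $Z$ and to its preimage are bounded by powers of each other. The preimage is connected, and the pulled back form vanishes on it. Adding to $\psi$ a small multiple of the logarithm of a section defining a suitable exceptional divisor, we keep the properties in Theorem \ref{known}(2). So in proving (\ref{goal}) we may assume that $Z=\bigcup Z_i$ is a divisor with simple normal crossings.

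\subsection{Contraction}

For surfaces a function like the following $q$ is constructed in \cite{DZZ}.

\begin{lemm}\label{barrier}
Near $Z$ there are a psh function $\psi_1=\psi+O(1)$ with $dd^c\psi_1\geq c\kappa$, and a continuous function $q$ with
$$dd^cq\geq\om,\qquad 0\leq q\leq Cd(\cdot,Z)^c.$$
Off $Z$ the function $q$ is positive, smooth and strictly psh.
\end{lemm}

\begin{proof}
Let $s_i$ be a section defining $Z_i$, fix Hermitian metrics, and put $|s|=\prod|s_i|$. Take local coordinates with $Z=\{\zeta_1\cdots\zeta_l=0\}$. For small $a>0$ the form $\kappa_1=\kappa+a\sum dd^c|s_i|$ is comparable off $Z$ to
$$\kappa+\sum_{j\leq l}|\zeta_j|^{-1}\sqrt{-1}\,d\zeta_j\wedge d\bar\zeta_j.$$
The coefficient $\om_{j\bar j}$ vanishes on $\{\zeta_i=0\}$ for every $i\leq l$ with $i\neq j$. It is thus at most $C|s|^{1/n}|\zeta_j|^{-1}$ for $j\leq l$, and at most $C|s|^{1/n}$ for $j>l$. As $\om\geq0$, we get $\om\leq C|s|^{1/n}\kappa_1$.

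Put $\psi_1=\psi+a\sum|s_i|$. Then $dd^c\psi_1\geq\kappa_1-\om\geq\kappa_1/2$ near $Z$. For small $\lambda>0$ we have $e^{\lambda\psi_1}\geq c|s|^{1/n}$, and we can take for $q$ a large multiple of $e^{\lambda\psi_1}$. The inequalities extend across $Z$ because both functions are bounded above.
\end{proof}

A small sublevel set of $q$ is strongly pseudoconvex, and $Z$ is its maximal compact analytic subset. By Grauert's theorem \cite{Gr}, $Z$ contracts to a normal point. So there are a connected neighbourhood $U$ of $Z$ and a proper holomorphic map $z$ of $U$ onto an analytic subset $Y$ of the unit ball of some $\CC^N$ such that:
\begin{itemize}
\item $z^{-1}(0)=Z$, and $z:U\setminus Z\to Y\setminus\{0\}$ is biholomorphic;
\item every holomorphic germ along $Z$ is a convergent power series in $z$.
\end{itemize}
We identify $U\setminus Z$ with $Y\setminus\{0\}$ and write $|y|=|z(y)|$, $|y-y'|=|z(y)-z(y')|$, and
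$$U(r)=\{|y|<r\},\qquad \overline U(r)=\{|y|\leq r\},\qquad\Sigma(r)=\{|y|=r\}.$$

The zero set of $z(y)-z(y')$ is the union of the diagonal and $Z\times Z$. By the \L ojasiewicz inequality there is $\theta>0$ such that, near $Z$,
\begin{equation}\label{Loj}
c|y|\leq d(y,Z)\leq C|y|^\theta,\qquad\min\{d(y,y'),d(y,Z)\}\leq C|y-y'|^\theta.
\end{equation}

For an integer $\Gamma\geq2$, which the next lemma fixes, and a holomorphic function $h$, put
$$B(y)=\{y'\in U:\ |y'-y|\leq|y|^\Gamma\},\qquad \widehat h(y)=\max_{B(y)}|h|.$$
Since $z$ is Lipschitz, $B(y)$ contains the geodesic ball of radius $c|y|^\Gamma$ about $y$.

The function $v=\phi+q$ is bounded and psh near $Z$. From now on the equation is used only through the next lemma.

\begin{lemm}\label{AB}
There are $\Gamma$ and $\gamma,r_0>0$ such that:

(A) If $0<|y|\leq r_0$ and $y'\in B(y)$, then $|v(y)-v(y')|\leq|y|^\gamma$.

(B) If $r\leq r_0$, $w$ is psh near $\overline U(r)$, and $w\leq v$ on $\Sigma(r)$, then $w\leq v+r^\gamma$ on $\overline U(r)$.
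\end{lemm}

\begin{proof}
Take $\Gamma$ with $\theta\Gamma>\Gamma_1$. If $|y|$ is small and $y'\in B(y)$, then (\ref{Loj}) gives $d(y,y')\leq(c|y|)^{\Gamma_1}$. So (A) follows from Proposition \ref{off} with $\delta=c|y|$ and from the bound on $q$.

For (B), put $w_1=w-\max_{\overline U(r)}q$. This function is $\om$-psh because $\om\geq0$. It is at most $\phi$ on $\Sigma(r)$, hence at most $0$ on $U(r)$. The function equal to $\max\{\phi,w_1\}$ on $U(r)$ and to $\phi$ elsewhere is $\om$-psh on $X$. It differs from $\phi$ on a set of volume at most $Cr^\theta$. Lemma \ref{stab} gives $w_1\leq\phi+Cr^{\theta/N_0}$, which proves (B).
\end{proof}

\subsection{Holomorphic Functions near the Fiber}

We first recall Izumi's inequality \cite{Iz}, with its standard proof by intersection numbers (see \cite{BFJ}).

\begin{lemm}\label{izumi}
There is an integer $b\geq1$ such that every non-zero holomorphic germ $e$ along $Z$ satisfies
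$$|e(y)|=O(|y|^{\nu/b}),\qquad\nu=\max_{\xi\in Z}\ord_\xi e<\infty.$$
\end{lemm}

\begin{proof}
Write the divisor of $e$ as $\sum A_jZ_j+H$, where $H$ is effective and contains no $Z_j$. Put $c_{ij}=\int_{Z_i}c_1(Z_j)\wedge\kappa^{n-2}$. For $i\neq j$ this number is non-negative, and it is positive if $Z_i$ meets $Z_j$. The divisor is principal, so
$$\sum_{j\neq i}c_{ij}A_j+\int_{H|_{Z_i}}\kappa^{n-2}=-c_{ii}A_i.$$
As $Z$ is connected, all the $A_j$ and the masses of all the $H|_{Z_i}$ are at most $CA$, where $A=\min A_j$. The multiplicity of $H$ at a point of $Z_i$ is at most that of $H|_{Z_i}$, which by Lelong's inequality is at most a constant times the mass. Thus $\nu\leq CA$. Finally $|e|=O(d(\cdot,Z)^A)=O(|y|^{\theta A})$.
\end{proof}

Put
$$D=b\Gamma,\qquad\beta=2b+1.$$

\begin{lemm}\label{thick}
For every non-zero holomorphic germ $e$ along $Z$ there is $c_e>0$ such that
$$\widehat e(y)\geq c_e|e(x)|\qquad\text{if }0<|y|\leq c_e\text{ and }|x|\leq|y|^D.$$
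\end{lemm}

\begin{proof}
Constants here depend on $e$. The derivatives of $e$ of order at most $\nu$ have no common zero near $Z$. By compactness and Cauchy's estimates, $\widehat e(y)\geq c|y|^{\Gamma\nu}$. By Lemma \ref{izumi}, $|e(x)|\leq C|x|^{\nu/b}\leq C|y|^{\Gamma\nu}$.
\end{proof}

The exponent $D$ is independent of $e$, but $c_e$ is not, even when $e$ ranges over a finite dimensional space. Section 4 deals with this difficulty.

\begin{lemm}\label{trunc}
For every $j\geq1$ there are a finite dimensional space $V_j$ of germs along $Z$, all polynomial in $z$, and a linear projection $P_j$ of the space of germs onto $V_j$, such that
$$\sup_{\overline U(r^\beta)}|h-P_jh|\leq C_j\,r^j\sup_{U(r)}|h|$$
for all small $r$ and all $h$ holomorphic on $U(r)$.
\end{lemm}

\begin{proof}
Fix $\xi\in Z$ and let $I_j$ be the ideal of germs with $\ord_\xi\geq j$. It contains all power series in $z$ of order at least $j$. So it has a finite dimensional complement $V_j$ consisting of polynomials. Let $P_j$ be the projection along $I_j$.

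Suppose $|h|\leq1$ on $U(r)$. The function $P_jh$ depends only on the $(j-1)$-jet of $h$ at $\xi$, and $U(r)$ contains a ball of radius $cr$ about $\xi$. By Cauchy's estimates, $g=h-P_jh$ satisfies $|g|\leq C_jr^{-j}$ on $U(r)$. By Lemma \ref{izumi}, $g=O(|y|^{j/b})$.

Choose a linear map $\lambda:\CC^N\to\CC^n$ whose kernel meets the tangent cone of $Y$ only at $0$. Near $0$ it makes $Y$ a finite branched covering, and $|y|\leq C|\lambda(y)|$. The function $\zeta\mapsto\max_{\lambda(y)=\zeta}\log|g(y)|$ is psh on $\{|\zeta|<r/C\}$, with Lelong number at least $j/b$ at $0$. The Schwarz lemma gives
$$|g(y)|\leq C_jr^{-j}(C|y|/r)^{j/b}.$$
For $|y|\leq r^\beta$ this is at most $C_j'r^j$.
\end{proof}

The last tool is a variant of Demailly's approximation of psh functions by holomorphic ones. We use the following $L^2$ theorem \cite[Corollary 5.3]{De}. Let $\Psi$ be a quasi-psh function on a weakly pseudoconvex manifold with K\"ahler form $\kappa$, and suppose $\Ric\kappa+dd^c\Psi\geq\kappa$. Then every $\bar\partial$-closed $(0,1)$-form $\alpha$ with $\int|\alpha|^2e^{-\Psi}<\infty$ equals $\bar\partial g$ for some $g$ with $\int|g|^2e^{-\Psi}\leq\int|\alpha|^2e^{-\Psi}$.

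\begin{lemm}\label{peak}
There is $C_1>0$ with the following property. Let $r$ be small, $0<|x|\leq r$, and let $u$ be bounded and psh on $U(2r)$, with $u(x)=0$. Suppose that $|u-u(y)|\leq1$ on $B(y)$ whenever $0<|y|\leq r$. Then there is a holomorphic function $h$ on $U(2r)$ with
$$h(x)=1,\qquad|h(y)|\leq|x|^{-C_1}e^{u(y)}\quad\text{for }|x|\leq|y|\leq r.$$
\end{lemm}

\begin{proof}
The manifold $U(2r)$ is weakly pseudoconvex. Take
$$\Psi=2u+C_0\psi_1+2n\log|z-z(x)|,$$
with $C_0$ so large that $\Ric\kappa+C_0dd^c\psi_1\geq\kappa$. For small $r$ we have $\Psi\leq2u$.

Let $\chi$ be a cut-off function supported in $B(x)$, equal to $1$ where $|z-z(x)|\leq|x|^\Gamma/2$, with $|d\chi|\leq C|x|^{-\Gamma}$. On the support of $d\chi$ we have $e^{-\Psi}\leq|x|^{-C}$. So we can solve $\bar\partial g=\bar\partial\chi$ with $\int|g|^2e^{-\Psi}\leq|x|^{-C}$. The weight is not integrable at $x$, and hence $g(x)=0$.

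The function $h=\chi-g$ is holomorphic, $h(x)=1$, and $\int|h|^2e^{-2u}\leq|x|^{-C}$. Now apply the sub-mean value inequality on the ball of radius $c|y|^\Gamma$ about $y$.
\end{proof}

\section{A Substitute for Dilations}

The next proposition replaces a polynomial $h$ by a polynomial $g$. On an outer sphere $g$ is controlled by $h$, while its low order part obeys Lemma \ref{thick} with a controlled constant. It is essential that the condition on $\ep$ involves $W$ only, so that $V$ may be chosen after $\ep$.

\begin{prop}\label{key}
Let $V$ and $W$ be finite dimensional spaces of germs along $Z$, polynomial in $z$, and let $P:V\to W$ be linear. Let $\ep\in(0,1)$ be rational, with
$$\ep\,\Gamma\dim W<1.$$
Then there is $t_0>0$ such that for every $t\in(0,t_0)$, every $h\in V$ and every $x\in\Sigma(t)$ one can find $g\in V$ with
\begin{align}
|g|&\leq t^{-1}\,\widehat h&&\text{on }\Sigma(t^\ep),\label{a}\\
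\widehat{Pg}&\geq t\,|Ph(x)|&&\text{on }\Sigma(t^{1/D}).\label{b}
\end{align}
\end{prop}

We use two facts about globally subanalytic sets \cite{BM,DM}.
\begin{itemize}
\item They include the semialgebraic sets and the compact semianalytic sets, and they are closed under Boolean operations, products and projections. So a set described from them with finitely many quantifiers is globally subanalytic.
\item (Curve selection.) If $a$ lies in the closure of such a set, there is a real analytic arc $a(\sigma)$ with $a(0)=a$ which lies in the set for small $\sigma>0$.
\end{itemize}

\begin{proof}
We may take $h$ in the unit sphere of $V$, and we work in the compact set $Y\cap\{|z|\leq\frac12\}$. The triples $(t,h,x)$, with $t$ small, for which no $g$ exists form a bounded globally subanalytic set. If the proposition fails, this set contains a real analytic arc
$$(t(\sigma),h_\sigma,x(\sigma)),\qquad\sigma>0,$$
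which is analytic at $\sigma=0$ and has $t(0)=0$. We write $t=t(\sigma)$ and $\vartheta=\sigma\,d/d\sigma$. Since $h_\sigma$ is a convergent power series with coefficients in $V$, each $\vartheta^ih_\sigma$ lies in $V$. We shall build $g$ from these derivatives. Constants in this proof may depend on the arcs.

\medskip
{\it Step 1. For each $i\geq0$ and all small $\sigma>0$,}
\begin{equation}\label{der}
|\vartheta^ih_\sigma|\leq t^{-i\ep\Gamma}\,\widehat{h_\sigma}\qquad\text{on }\Sigma(t^\ep).
\end{equation}

This is clear for $i=0$. Suppose that it fails for some $i\geq1$ and arbitrarily small $\sigma$. By curve selection it fails along an analytic arc $(\sigma(\tau),y(\tau))$, $\tau>0$, with $\sigma(0)=0$ and $y(\tau)\in\Sigma(t^\ep)$. After a change of parameter, $\sigma=\tau^l$ for an integer $l\geq1$.

As $Y$ is complex analytic, $y$ extends to a non-constant holomorphic map from a disc to $Y$, with $y(0)=0$. For small $\tau$ and complex $s$ with $|s|\leq1$,
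$$|y(\tau e^s)-y(\tau)|\leq C|s|\,|y(\tau)|.$$
Thus, for $\tau>0$, we have $y(\tau e^s)\in B(y(\tau))$ whenever $|s|\leq\rho:=c\,t^{\ep(\Gamma-1)}$. Put
$$H(\tau,s)=h_{\tau^l}\bigl(y(\tau e^s)\bigr),\qquad k_j(\tau)=\partial_s^jH(\tau,0).$$
The functions $k_j$ are holomorphic near $0$. Cauchy's estimates in $s$ give
$$|k_j(\tau)|\leq j!\,\rho^{-j}\,\widehat{h_\sigma}(y(\tau)),\qquad\tau>0.$$

The operator $\tau\partial_\tau-\partial_s$ annihilates $\tau e^s$. Applying its $i$-th power to $H$ and putting $s=0$, we find
$$l^i\,(\vartheta^ih_\sigma)(y(\tau))=\sum_{j=0}^i(-1)^j\binom ij\Bigl(\tau\frac d{d\tau}\Bigr)^{i-j}k_j(\tau).$$
The operator $\tau\,d/d\tau$ does not lower the order of vanishing of a germ. So the $j$-th term is $O(|k_j(\tau)|)$, and
$$|(\vartheta^ih_\sigma)(y(\tau))|\leq C\,t^{-i\ep(\Gamma-1)}\,\widehat{h_\sigma}(y(\tau)).$$
For small $\tau$ this gives (\ref{der}) at $y(\tau)$, contrary to the choice of the arc.

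\medskip
{\it Step 2. Separation into fixed germs.}

Write $Ph_\sigma=\sum_{a\geq0}\sigma^aw_a$ with $w_a\in W$. This series is not zero, since otherwise $g=0$ would satisfy (\ref{a}) and (\ref{b}). Let $a_1<\dots<a_J$ be the indices $a$ for which $w_a$ is not in the span of the earlier coefficients, and put $e_j=w_{a_j}$. The $e_j$ are linearly independent, so $J\leq\dim W$. Expanding each $w_a$ in this basis, we get
\begin{equation}\label{split}
Ph_\sigma=\sum_{j=1}^J\mu_j(\sigma)\,\sigma^{a_j}e_j,
\end{equation}
where the $\mu_j$ are analytic and $\mu_j(0)=1$. Consequently
$$P(\vartheta^ih_\sigma)=\sum_{j=1}^J\bigl(a_j^{\,i}+O(\sigma)\bigr)\sigma^{a_j}e_j,\qquad0\leq i<J.$$
The Vandermonde matrix $(a_j^{\,i})$ is invertible. So for small $\sigma$ there are linear combinations $g_j$ of $h_\sigma,\vartheta h_\sigma,\dots,\vartheta^{J-1}h_\sigma$, with bounded coefficients, such that
$$Pg_j=\sigma^{a_j}e_j.$$
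By Step 1 and the inequality $J\ep\Gamma<1$, each $g_j$ satisfies (\ref{a}) when $\sigma$ is small.

\medskip
{\it Step 3. Choice of $g$.}

By (\ref{split}), for each small $\sigma$ there is a $j$ with $\sigma^{a_j}|e_j(x(\sigma))|\geq c|Ph_\sigma(x(\sigma))|$. The germs $e_1,\dots,e_J$ do not depend on $\sigma$, so Lemma \ref{thick} applies to them with one constant. If $y\in\Sigma(t^{1/D})$, then $|x(\sigma)|=|y|^D$, and
$$\widehat{Pg_j}(y)=\sigma^{a_j}\widehat{e_j}(y)\geq c\,|Ph_\sigma(x(\sigma))|.$$
For small $\sigma$ this gives (\ref{b}). Thus $g=g_j$ has both properties, which contradicts the choice of the arc.
\end{proof}

\section{Decay of the Oscillation}

\subsection{Proof of the Main Theorem}

Fix $M>0$, put $S_1=|\log r_0|$, and let
$$\Omega(S)=\osc_{\overline U(e^{-S})}v,\qquad S\geq S_1.$$
By (\ref{Loj}) and the bound on $q$, (\ref{goal}) follows once $S^M\Omega(S)$ is uniformly bounded.

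\medskip
Claim: There is $S_0$, depending only on $M$ and the data, such that no $S\geq S_0$ satisfies both
\begin{equation}\label{peakS}
S^M\Omega(S)\geq1\qquad\text{and}\qquad T^M\Omega(T)\leq2S^M\Omega(S)\quad\text{for all }T\in[S_1,S].
\end{equation}

The claim gives the bound. Indeed, on any interval $[S_1,S_2]$ choose $S$ at which $S^M\Omega(S)$ is at least half of its supremum. Then $S<S_0$ or $S^M\Omega(S)<1$. So the supremum is at most $2\max\{1,S_0^M\osc v\}$.

\begin{proof}[Proof of the claim]
We choose the parameters in the following order. None of them depends on $S$.
\begin{enumerate}
\item $k=C_1+6$, \ $s_1=1/D$, \ $s_0=s_1/(2\beta)$, \ $L_0=C_1+2+2ks_0^{-M}$.
\item An integer $j_0$ with $j_0s_0>L_0+2$. Put $W=V_{j_0}$ and $P=P_{j_0}$.
\item A rational $\ep\in(0,s_0)$ with $\ep\Gamma\dim W<1$.
\item $\ep'=\ep/(2\beta)$, \ $L=C_1+2k(\ep')^{-M}$, and an integer $j$ with $j\ep'>2L$. Put $V=V_j$.
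\end{enumerate}

Suppose that (\ref{peakS}) holds, with $S$ large in terms of these choices. Put $t=e^{-S}$. By the maximum principle, the maximum of $v$ on $\overline U(t)$ is attained at a point $x\in\Sigma(t)$. Define
$$u=\frac{kS}{\Omega(S)}\bigl(v-v(x)\bigr).$$
Then
\begin{equation}\label{inf}
\inf_{\overline U(t)}u=-kS,
\end{equation}
and (\ref{peakS}) gives
\begin{equation}\label{growth}
|u|\leq2ks^{-M}S\quad\text{on }\overline U(t^s),\qquad\ep'\leq s\leq1.
\end{equation}
The factor $kS/\Omega(S)$ is at most $kS^{M+1}$, and $kS^{M+1}t^{\gamma\ep'}\leq1$. So on $\overline U(t^{\ep'})$ the function $u$ has the properties (A) and (B) of Lemma \ref{AB} with error at most $1$.

\medskip
{\it Step 1. A polynomial below $u$.}

Lemma \ref{peak} with $r=t^{\ep'}$ gives a holomorphic function $h_0$ with $h_0(x)=1$ and $|h_0|\leq t^{-C_1}e^u$ for $t\leq|y|\leq t^{\ep'}$. By (\ref{growth}) and the maximum principle, $|h_0|\leq t^{-L}$ on $U(t^{\ep'})$.

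Put $h=P_jh_0\in V$. On $\overline U(t^{\ep/2})$, Lemma \ref{trunc} and (\ref{growth}) give
$$|h-h_0|\leq C_jt^{j\ep'-L}\leq t^L\leq e^u.$$
Therefore
\begin{equation}\label{h}
|h(x)|\geq\tfrac12,\qquad|h|\leq2t^{-C_1}e^u\quad\text{for }t\leq|y|\leq t^{\ep/2}.
\end{equation}

{\it Step 2. Replacing the polynomial.}

Apply Proposition \ref{key} to $h$ and $x$, and let $g\in V$ be the result. By (\ref{a}), (\ref{h}) and (A), we have $|g|\leq6t^{-C_1-1}e^u$ on $\Sigma(t^\ep)$. Property (B), applied to $\log|g|$, carries this bound inside:
\begin{equation}\label{g}
|g|\leq t^{-C_1-2}e^u\qquad\text{on }\overline U(t^\ep).
\end{equation}

{\it Step 3. A lower bound on a whole sphere.}

By (\ref{growth}), (\ref{h}), (\ref{g}) and the maximum principle, both $|h|$ and $|g|$ are at most $t^{-L_0}$ on $U(t^{s_0})$. This bound does not involve $\ep$, which is why $W$ could be chosen first. Lemma \ref{trunc} gives
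$$|h-Ph|\leq t^2,\qquad|g-Pg|\leq t^2\qquad\text{on }\overline U(t^{s_1/2}).$$
In particular $|Ph(x)|\geq\frac14$.

Let $y\in\Sigma(t^{s_1})$, so that $B(y)\subset U(t^{s_1/2})$. By (\ref{b}), (\ref{g}) and (A),
$$3t^2\leq\frac t4-t^2\leq\widehat g(y)\leq3t^{-C_1-2}e^{u(y)}.$$
Thus $u\geq-(C_1+4)S$ on all of $\Sigma(t^{s_1})$. Property (B), applied to a constant, gives
$$u\geq-(C_1+4)S-1\qquad\text{on }\overline U(t^{s_1}).$$
This set contains $\overline U(t)$. As $k=C_1+6$, we have contradicted (\ref{inf}).
\end{proof}

This proves (\ref{goal}), and we return to the original manifold. Let $x,y$ be near $Z$, with $d(x,y)$ small, and put $\delta=d(x,y)^{1/\Gamma_1}$. If $d(x,E)\geq\delta$, Proposition \ref{off} gives (\ref{mod}). Otherwise both points are within $2\delta$ of $Z$, and (\ref{goal}) gives (\ref{mod}). Since $E$ has finitely many connected components, the global statement follows in the same way. Theorem \ref{main} is proved.

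\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{space}]
Take a K\"ahler resolution $F:X\to Y$ which is an isomorphism over the regular part, and put $\om=F^*\om_Y$. Since $\om^n\leq C\,dV$, the pulled back equation has the form (\ref{MA}). The null locus is the exceptional set of $F$. The fiber $Z$ over the given point is a connected component of it, and $\om$ vanishes on $Z$.

By (\ref{Loj}), either $d(y,y')\leq C|y-y'|^\theta$, or both points are within $C|y-y'|^\theta$ of $Z$. Apply (\ref{mod}) in the first case and (\ref{goal}) in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
For the estimate we follow \cite{Li,GPTW}. Fix $x_0\notin E$ and put $\rho=\min\{d_\phi(x_0,\cdot),1\}$. This function is locally Lipschitz off $E$, and $d\rho\wedge d^c\rho\leq C\om_\phi$. As $E$ has real codimension at least two, $\rho\in W^{1,2}(X)$.

Integrate by parts against a cut-off function and use (\ref{mod}) with exponent $2M+2$. On every ball $B_r$ of small radius $r$ we get
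$$\int_{B_r}|\nabla\rho|^2dV\leq C\int_{B_r}\om_\phi\wedge\kappa^{n-1}\leq Cr^{2n-2}|\log r|^{-2M-2}.$$
By the Poincar\'e inequality, the means of $\rho$ on two intersecting balls with radii comparable to $2^{-i}$ differ by at most $Ci^{-M-1}$. Summing over $i$ gives
$$|\rho(x)-\rho(y)|\leq C|\log d(x,y)|^{-M},$$
with $C$ independent of $x_0$. Taking $x_0=x$ proves the estimate for nearby points, and a chain of bounded length proves it in general. So $d_\phi$ extends to a continuous pseudodistance on $X$.

To see that it vanishes on each connected component of $E$, we may assume that $E$ has simple normal crossings. Near a smooth point write $E=\{\zeta_1=0\}$. As $a\to0$, the restriction of $\om$ to the slice $\{\zeta_1=a\}$ tends to zero, and by (\ref{goal}) so does the oscillation of $\phi$ on it. Integration by parts shows that the mass of $\om_\phi$ on compact parts of the slice tends to zero. The same is then true of the Dirichlet integral of $\rho$. Since $\rho(a,\cdot)\to\rho(0,\cdot)$ uniformly, $\rho$ is locally constant on the smooth part of $E$. By continuity it is constant on each connected component, for every $x_0$.

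All other pairs of distinct points have positive distance, because they are separated by a compact shell in $X\setminus E$, where $\om_\phi$ is a Riemannian metric. The collapsed space is compact, and it maps continuously and injectively onto a dense subset of the completion. This map is therefore a homeomorphism.
\end{proof}

\section{Remarks}

Theorem \ref{main} applies to bounded solutions of $\om_\phi^n=e^{\lambda\phi}f\,dV$ for any real $\lambda$, since the right hand side is again in $L^p$. In particular it covers singular K\"ahler-Einstein potentials of any sign at isolated log terminal points.

The method leaves the following questions unanswered.
\begin{enumerate}
\item Does Corollary \ref{space} hold at non-isolated singular points? The polynomial $h$ would then depend holomorphically on a point of the singular locus, and our choice of $g$ in Proposition \ref{key} is not holomorphic in $h$.
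\item Is there one explicit modulus of continuity, better than all powers of the logarithm, which is valid at every isolated singularity? Curve selection gives no control of $t_0$ as $V$ grows, so we have no bound on the growth of $C_M$ with $M$.
\item Is (\ref{mod}) uniform on the fibers of a smoothing of an isolated singularity?
\end{enumerate}

\bigskip
\noindent Key words and phrases: complex Monge-Amp\`ere equation, isolated singularity, modulus of continuity.\\
2020 Mathematics Subject Classification: Primary 32W20; secondary 32U05, 32B20.

\end{document}
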